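\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{theorem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemm}[thm]{Lemma}
{\theorembodyfont{\rm}
\newtheorem{rem}[thm]{Remark}
}

\def\ra{\rightarrow}
\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\O{{\mathcal O}}
\def\V{{\mathcal V}}
\def\Def{{\rm Def}}
\def\Ext{{\rm Ext}}
\def\Hom{{\rm Hom}}
\def\End{{\rm End}}
\def\Fix{{\rm Fix}}
\def\NS{{\rm NS}}
\def\SO{{\rm SO}}

\title{Lagrangian subvarieties of hyperk\"ahler varieties of Kummer type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Consider a complex projective manifold $X$ of dimension $2n$ with a
holomorphic symplectic form $\omega$, and write $X^-$ for
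$(X,-\omega)$. An $n$-dimensional subvariety, possibly singular, on which
$\omega$ vanishes is called {\em lagrangian}. We say that $X$ is
{\em lagrangian covered} if such subvarieties sweep it out. For instance, a
product of K3 or abelian surfaces is covered by products of curves.
The property passes from $X$ to $X'$ if they have a common generically finite
cover on which their forms agree. We then call them {\em K-isogenous} and
write $X\sim X'$; such covers are examples of Voisin's K-correspondences
\cite{V-K}. Bogomolov and Tschinkel \cite{BT} used pairs of dominant maps of
K3 surfaces to produce K-isogenies between abelian surfaces, whose
graphs are nonfibered lagrangian surfaces in abelian fourfolds. Here we
construct K-isogenies in higher dimensions, with a view to the following

\begin{prob}\label{prob}
Let $X$ be a projective hyperk\"ahler manifold. Is it lagrangian covered?
Is it K-isogenous to a product of surfaces? Is it at least swept out by
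algebraically coisotropic divisors, that is, divisors on which the leaves
of the kernel of $\omega$ are algebraic curves?
\end{prob}

A positive answer to the first question was conjectured by O'Grady (see
\cite{V-L}). The other two were raised by Voisin \cite{V-T}, who calls
varieties with the second property {\em surface decomposable}. All three
are easy for Hilbert schemes of K3 surfaces and for generalized Kummer
varieties, but the underlying surface disappears in a general polarized
deformation. Positive answers are known for several explicit families of
$K3^{[n]}$ type \cite{V-T}, \cite{GLZ}. For sixfolds of Kummer type they
follow from a construction of Floccari \cite{F}, which is special to that
dimension. A variety of Kummer type of any dimension is related to an
abelian fourfold by Hodge theory and by algebraic cycles
\cite{OG-tori}, \cite{M-Kum}, \cite{V-F}, but these relations do not give
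a common cover on which the forms agree.

Let $X$ be any projective manifold deformation equivalent to a generalized
Kummer variety of dimension $2n\ge 4$. We find a K3 surface $S$ and an abelian
fourfold $A\sim S\times S$ with the following properties
(Theorem~\ref{thm:main}). If $n=2$, then
$$
X\sim S\times S\sim A .
$$
For every $n$ we have
$$
X\times X^-\sim S^{2n}\sim A^n
\quad\mbox{and}\quad
X\sim X_1\times S
$$
for some variety $X_1$. Thus all three questions have a positive answer for
fourfolds of Kummer type, whatever the polarization, and the third has a
positive answer for varieties of Kummer type in every dimension. For
$n\ge 4$ we do not settle the first two questions, but we show that they
are equivalent for these varieties.

The K-isogenies come from rational curves in a larger symplectic variety.
This variety has an involution, and $X\times A$ maps finitely onto a component of
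its fixed locus. An invariant rational curve has two fixed points, and
passing from one to the other is a symplectic correspondence on $X\times A$.
When $X$ is a generalized Kummer variety there is an explicit curve of this
kind, but it does not deform with $X$. We show that a chain of four such
curves, attached to three derived equivalent abelian surfaces, does deform.
The conjugates of the translations of $A$ by the resulting correspondences
move a general point of $X$ in every direction.

The dimension count used to deform curves is due to Ran \cite{Ran}. The idea
of correcting the class of a rational curve by attaching other curves goes
back to Bogomolov and Mumford, and was used for uniruled divisors in
\cite{CMP}, \cite{MP}. In dimension six our involution is that of
Mongardi, Rapagnetta and Sacc\`a \cite{MRS}, whose deformations were studied
by Floccari and Fu \cite{FF}. Similar fixed loci appear in \cite{BO} and in
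work announced by Bayer, Perry, Pertusi and Zhao on noncommutative abelian
surfaces.

\section{Preliminaries}
\label{sect:prelim}

A {\em pair} is a projective variety $Y$ with a class
$\omega_Y\in F^2H^2(Y,\C)$ which, on a resolution, is a generically
nondegenerate 2-form. The pullback of $\omega_Y$ to any smooth projective
variety is a holomorphic 2-form. A product of pairs carries the sum of the
forms. K-isogeny is an equivalence relation on pairs, compatible with
products.

Let $Z$ be a smooth pair. We call $Y$ a {\em reduction} of $Z$ if there are a
smooth projective variety $\Theta$ and morphisms $p:\Theta\ra Y$,
$q:\Theta\ra Z$ such that
$$
p^*\omega_Y=q^*\omega_Z,\qquad 2\dim\Theta=\dim Y+\dim Z ,
$$
$p$ is surjective, $q$ is generically finite onto its image, and $\omega_Z$ is
nondegenerate at the general point of this image. At a general point of
$\Theta$ the kernel of $dp$ is then the kernel of the 2-form. By counting
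dimensions, it is also the orthogonal complement of $T\Theta$ in $TZ$.
A reduction with $\dim Y=\dim Z$ is a K-isogeny.

\begin{lemm}\label{lemm:translate}
If $Y$ is a reduction of an abelian variety $Z$, and $Z\sim Z'$ with $Z'$
smooth, then $Y$ is a reduction of $Z'$.
\end{lemm}

{\em Proof.}
Let $\Gamma$ be a common cover of $Z$ and $Z'$. After a general translation,
$q(\Theta)$ meets the open set of $Z$ over which $\Gamma$ is \'etale over both.
Take a component of $\Theta\times_Z\Gamma$ dominating $\Theta$.
\hfill $\square$

\begin{lemm}\label{lemm:cut}
Let $S$ be a K3 surface and $Y$ a reduction of $Z\times S$. If a general
fiber of $p$ has a positive-dimensional image in $S$, then $Y$ is a reduction
of $Z$.
\end{lemm}

{\em Proof.}
Choose a general point $x\in\Theta$, and put $I=\ker dp_x$. Let $C\subset S$ be a
smooth curve through the image of $x$, whose tangent line does not contain the
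image of $I$. Let $\Theta'$ be the component through $x$ of the preimage of
$C$. It is a divisor, smooth at $x$, and $\Theta'\ra Y$ is a submersion at
$x$. The 2-form on $\Theta'$ is pulled back from $Z$.

It remains to check that $\Theta'\ra Z$ is an immersion at $x$. A vector $\xi$
in the kernel of its differential lies in the kernel of the 2-form on $\Theta'$,
hence in $I$. So $\xi$ is orthogonal to $T_x\Theta$. The image of $\xi$ in $TS$
is therefore tangent to $C$ and orthogonal to the image of $I$. Hence it
vanishes, and $\xi=0$. \hfill $\square$

\begin{coro}\label{coro:cut}
A reduction of $S^m$ of dimension $2r$ is K-isogenous to $S^r$.
\end{coro}

{\em Proof.}
As long as $m>r$, Lemma~\ref{lemm:cut} applies to one of the factors.
\hfill $\square$

\

Let $D$ be a prime divisor in a pair $Y$. A smooth pair $\Sigma$ of dimension
$\dim Y-2$ is a {\em base} of $D$ if there is a smooth projective variety
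$\tilde D$, mapping onto $D$ and onto $\Sigma$, on which the pullbacks of
$\omega_Y$ and $\omega_\Sigma$ agree. A uniruled divisor in a symplectic
manifold has a base, namely the parameter space of its rational curves.

\begin{lemm}\label{lemm:divisor}
Let $Y_1\times Y_2$ be a reduction of $Z$, where $Y_1$ may be a point. Let $D$ be an
effective ample divisor on $Y_2$, all of whose components have bases. Then for
one of these bases $\Sigma$ the pair $Y_1\times\Sigma$ is a reduction of $Z$.
\end{lemm}

{\em Proof.}
Put $2r=\dim (Y_1\times Y_2)$ and $s=\dim\Theta-2r$. Let $\omega$ be the
2-form on $\Theta$, and $H$ the pullback of a K\"ahler form on $Z$. Represent
the class of $D$ by a multiple of a Fubini--Study form on $Y_2$. Then
$$
\int_\Theta D\cdot(\omega\bar\omega)^{r-1}\cdot H^{s+1}>0,
$$
since the integrand is nonnegative, and positive at a general point. So
$(\omega\bar\omega)^{r-1}H^{s+1}$ is nonzero on some component $\Theta'$ of the
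preimage of $D$. This form comes from $Z$, so $\Theta'$ is generically finite
onto its image in $Z$. Replace $\Theta'$ by a smooth generically finite cover
on which the map to $D$ lifts to $\tilde D$, for the relevant component of $D$.
On this cover $\omega=\omega_{Y_1}+\omega_\Sigma$ and $\omega^{r-1}\ne 0$. Hence
it dominates $Y_1\times\Sigma$. In all our applications $\omega_Z$ is
nondegenerate everywhere, and we assume this here. \hfill $\square$

\

We shall use a form of Mumford's theorem \cite{Mum}. Let $j:Y\ra W$ be a
morphism from a smooth projective variety to a pair. The points
$(y,y')\in Y\times Y$ whose images lie on a connected curve with rational
components form a countable union of closed subvarieties. On each of them the
two pullbacks of $j^*\omega_W$ agree. Indeed, a holomorphic form on a variety
birational to $\Gamma\times\P^1$ comes from $\Gamma$.

We end with a known consequence of O'Grady's filtration.

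\begin{prop}\label{prop:k3}
A smooth projective moduli space of stable sheaves of dimension $2r$ on a K3
surface $S$ is K-isogenous to $S^r$, for a suitable normalization of $\omega_S$.
\end{prop}

{\em Proof.}
By \cite[Theorem 0.1]{SYZ}, the second Chern class of each of these sheaves is
rationally equivalent to an effective cycle of degree $r$ plus a multiple of
the Beauville--Voisin class. So a generically finite cover of the moduli space
has a map to $S^r$ which represents $c_2$ in this way. By Mumford's theorem,
the pullback of the form on $S^r$ is the form induced by $c_2$. This is a
nonzero multiple of Mukai's symplectic form (see \cite{OG-chow}).
\hfill $\square$

\section{Construction}
\label{sect:construction}

Fix an integer $k$, with $k=1$ or $k\ge 3$. The case $k=n+1\ge 3$ corresponds to
varieties of Kummer type of dimension $2n$. The case $k=1$ will produce the K3
surface.

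Let $B$ be an abelian surface, $\hat B$ its dual, and $\iota$ the involution
$-1$ of $B$. Consider the Mukai vector $v=(1,0,-k)$, of square $2k$.
The corresponding moduli space
$$
M=B^{[k]}\times\hat B
$$
parametrizes the sheaves $E=I_Z\otimes L$. The group $A=B\times\hat B$ acts on
$M$. Let $K\subset M$ be the generalized Kummer variety, which is a point if
$k=1$. The action gives an \'etale cover $Y=K\times A\ra M$.

Let $W$ be the Albanese fiber over $0$ of the moduli space of semistable
sheaves with Mukai vector $2v$, for a generic polarization. It is a singular
primitive symplectic variety, and its smooth points are the stable sheaves.
By \cite{PR}, the Mukai homomorphism identifies $H^2(W,\Z)$ with
$$
V=v^\perp=H^2(B,\Z)\oplus\Z\delta,\qquad \delta=\pm(1,0,k),\qquad \delta^2=-2k .
$$
Algebraic classes correspond to determinant line bundles. We choose the
signs so that $\theta-\epsilon\delta$ is ample, for $\theta$ a generic
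polarization of $B$ and $\epsilon>0$ small. We have a finite map
$$
j:M\ra W,\qquad E\mapsto E\oplus\iota^*E ,
$$
and we also write $j$ for its composite with $Y\ra M$.

Consider the moduli space of stable $\iota$-equivariant sheaves whose
underlying sheaf belongs to $W$. The underlying sheaf $F$ is either stable, or
of the form $E\oplus\iota^*E$ with $E\not\simeq\iota^*E$. By Mukai's argument
this space is smooth and symplectic, with tangent space $\Ext^1(F,F)^\iota$.
Changing the sign of the linearization gives a symplectic involution $\tau$,
whose fixed points are the sheaves $E\oplus\iota^*E$. Let $N$ be the connected
component containing them. At such a point
$$
TN=\Ext^1(E,E)\oplus\Ext^1(\iota^*E,E).
$$
The summands are the tangent and normal spaces of $\Fix(\tau)$, of dimensions
$2k+2$ and $2k$. Thus $\dim N=4k+2$, and $M$ is locally isomorphic to
$\Fix(\tau)$ at points with $E\not\simeq\iota^*E$.

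\

Let $M^0\subset M$ be the open set where $L^2\ne\O_B$ and $Z$ is disjoint from
$-Z$. Its complement has codimension $2$. Take $E=I_Z\otimes L\in M^0$ with $Z$
reduced, and put $\V=L\oplus\iota^*L$, with its natural linearization. A choice
of a one-dimensional quotient $Q_z$ of the fiber $\V_z$, for each $z\in Z$,
defines an equivariant sheaf
$$
F=\ker\Big(\V\ra\bigoplus_{z\in Z}(Q_z\oplus\iota^*Q_z)\Big).
$$
The only line subbundles of $\V$ of degree zero are $L$ and $\iota^*L$. They are
exchanged by $\iota$, and $F$ meets each of them in a subsheaf of colength at
least $k$. So $F$ is semistable, and stable as an equivariant sheaf. We obtain
a map $(\P^1)^k\ra N$. The choice $Q_z=L_z$ for all $z$ gives $E\oplus\iota^*E$.

Let $\gamma_z$ be the line obtained by varying only $Q_z$. The involution
$\tau$ acts on it through the automorphism $(1,-1)$ of $\V$. Its two fixed
points correspond to $E$ and to
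$$
g_z(E)=I_{Z'}\otimes L,\qquad Z'=(Z\setminus\{z\})\cup\{-z\}.
$$
We regard $g_z$ as a local biholomorphism of $M$. Let $\alpha_z$ be a tangent
vector to $\gamma_z$ at $E$. These vectors span the image $\Lambda_E$ of the
connecting map
$$
\Hom(\iota^*E,L/E)\ra\Ext^1(\iota^*E,E).
$$
This map is injective for every $E\in M^0$, because $\Hom(\iota^*E,L)=0$. So the
$\Lambda_E$ form a subbundle $\Lambda$ of rank $k$ in the normal bundle. It is
lagrangian, since 2-forms vanish on $(\P^1)^k$.

\begin{lemm}\label{lemm:trivial}
The map $\gamma_z\ra N$ is an immersion, and the bundle
$T_{\gamma_z}^\perp/T_{\gamma_z}$ is trivial of rank $4k$.
\end{lemm}

{\em Proof.}
Letting $Z$ and $L$ vary locally, we get a $(\P^1)^k$-bundle $P$ over an open
subset of $M$, and a map $P\ra N$. The pullback of the symplectic form comes
from the base. It is nondegenerate there, as one sees on the section lying in
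$\Fix(\tau)$. So its kernel is the vertical tangent bundle $T'$.

The fibers are immersed in $N$. Indeed, the kernel of
$\Hom(F,\V/F)^\iota\ra\Ext^1(F,F)$ is $\End(\V)^\iota/\C=0$. Hence $P$ is
immersed, and $T_P=(T')^\perp$ by a dimension count. On $\gamma_z$ we have the
filtration
$$
T_{\gamma_z}\subset T'\subset T_P\subset T_{\gamma_z}^\perp .
$$
Its quotients are $\O^{k-1}$, $\O^{2k+2}$ and the dual of the first. An
extension of trivial bundles on $\P^1$ is trivial. \hfill $\square$

\

The class of $\gamma_z$ in $W$ is proportional to $\delta$, so this curve cannot
survive a general polarized deformation. In the next section we choose $B$
so that $N$ has two further descriptions of the same kind. We then build from
the three families of curves a chain which does survive.

\section{Details and proofs}
\label{sect:details}

\subsection{Lattices}

Let $h\in V$ be primitive, with $h^2=2d>0$. Let $c$ be its divisibility, so that
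$(h,V)=c\Z$ and $c$ divides $2k$. The {\em type} of $h$ consists of $d$ and the
class of $h/c$ in the discriminant group of $V$. Put $C_0=8k^3$. Call an
algebraic class $w\in V$ {\em short} if $-C_0\le w^2<0$. The hyperplanes
orthogonal to short classes cut the positive cone of the algebraic part of
$V_\R$ into chambers.

\begin{lemm}\label{lemm:lattice}
For every type there are an abelian surface $B$, an algebraic class $h\in V$ of
this type, and algebraic classes $\delta_+,\delta_-$ of square $-2k$ such that
\begin{enumerate}
\item $\delta_\pm\equiv-\delta$ modulo $2kV$, and the components of
$\delta_\pm$ in $\NS(B)$ are $2k\xi_\pm$ with $\xi_\pm$ ample;
\item $\delta_++\delta_-+2\delta$ is a positive multiple of $h$;
\item $h$ lies in a chamber with facets on $\delta^\perp$,
$\delta_+^\perp$ and $\delta_-^\perp$, and the classes $\delta,\delta_\pm$ are
positive on this chamber.
\end{enumerate}
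\end{lemm}

{\em Proof.}
The type determines a residue class modulo $c$. For every $b$ in this class
the number $e=(d+kb^2)/c^2$ is an integer. If $\theta\in H^2(B,\Z)$ is primitive of
square $2e$, then $h=c\theta-b\delta$ has the given type. We shall first choose
$b>0$ large, and then an integer $m\ge 2b$ large and suitably divisible.

Take an abelian surface with
$$
\NS(B)=\Z\theta\oplus\Z\eta,\qquad \theta^2=2e,\quad
(\theta,\eta)=0,\quad \eta^2=-2m(md-b),
$$
and with $\theta$ ample. It exists because every even lattice of signature $(1,1)$ is
the N\'eron--Severi lattice of an abelian surface. Put
$$
\xi_\pm=mc\theta\pm\eta,\qquad
h_\pm=mh\pm\eta=\xi_\pm-mb\delta,\qquad
\delta_\pm=2kh_\pm-\delta .
$$
Then $h_\pm^2=2mb$ and $(h_\pm,\delta)=(h_\pm,\delta_\pm)=2kmb$. This gives
$\delta_\pm^2=-2k$ and assertions 1 and 2. Let $\Pi_\pm$ be the plane spanned by
$\delta$ and $h_\pm$. We make three claims about a short class $w$.

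(a) {\em If $w$ is orthogonal to a positive vector of $\Pi_\pm$, then
$w\in\Z h_\pm+\Z\delta$.}
Write $w=x\theta+yh_\pm+z\delta$ with integers $x,y,z$. The projections of $w$
to $\Pi_\pm$ and to $\Pi_\pm^\perp$ both have nonpositive square. The second
square is $x^2\theta^2\eta^2/\xi_\pm^2$. We have
$\xi_\pm^2\le m^2c^2\theta^2$ and $|\eta^2|\ge m^2$, so $x^2\le c^2C_0$.
Next, $w^2\equiv 2ex^2-2kz^2$ modulo $m$. Equivalently,
$$
(2kcz)^2\equiv(2kbx)^2+2k(2dx^2-c^2w^2) \pmod m
$$
follows after multiplication by $2kc^2$. The last summand is positive and
bounded independently of $b$. So for $b$ large and $x\ne 0$ the right side is
not the square of an integer. There are finitely many possibilities for
$(x,w^2)$. For each one with $x\neq 0$ choose a prime modulo which the right side is
a nonresidue, and let $m$ be divisible by these primes. Then $x=0$.

(b) {\em If $w$ is orthogonal to a positive vector of $\delta^\perp$, then
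$w\in\Z\delta$.}
Otherwise the component $w'=x\theta+y\eta$ of $w$ in $\NS(B)$ satisfies
$-C_0\le w'^2<0$. Then the negative integer $2e\,w'^2$ is congruent to $(2ex)^2$
modulo $m$. We exclude this by finitely many further prime factors of $m$.

(c) {\em The hyperplane $w^\perp$ does not meet the positive cone of $\Pi_\pm$
strictly between $\delta^\perp$ and $\delta_\pm^\perp$.}
Otherwise, by (a), we have $w=\alpha\delta-\beta\delta_\pm$ up to sign, with
$\alpha,\beta$ positive elements of $\frac{1}{2k}\Z$. Since
$(\delta,\delta_\pm)>4k^2mb$, this gives $w^2<-2mb$. That is impossible for
large $m$.

By (a) and (c), the chamber of $h_\pm$ has facets on $\delta^\perp$ and
$\delta_\pm^\perp$. By (b), only one chamber adjoins $\delta^\perp$ on its
positive side. So $h_+$ and $h_-$ lie in the same chamber. By convexity it contains
$h=(h_++h_-)/2m$. \hfill $\square$

\

From now on $B$ and $h$ are as in Lemma~\ref{lemm:lattice}.

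\subsection{Fourier--Mukai transforms}

We recall the description of Bridgeland stability on $B$; see
\cite[Section 15]{Br} and \cite{Yo}. Up to the action of
$\widetilde{\rm GL}{}_2^+(\R)$, a stability condition is given by a positive
definite plane in the real algebraic Mukai lattice. This plane meets $v^\perp$
in a line $\ell$ of the positive cone.

The semistable objects of class $v$ or $2v$ can change only when $\ell$ crosses
a hyperplane $a^\perp$, where $a$ is the class of a subobject or quotient of the
same phase, with $a^2\ge 0$ and $0<(a,v)\le 2k$. This hyperplane is orthogonal to
the short class $2ka-(a,v)v$. So the moduli spaces depend only on the chamber
of $\ell$. A chamber with a facet on $\delta^\perp$, on the positive side, gives
Gieseker stability for a generic polarization. The derived dual exchanges the
two sides of $\delta^\perp$. Finally, the classes in a chamber are nef on the
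corresponding moduli space \cite{BM}, and hence ample. In particular $h$ is
ample on $W$.

\begin{lemm}\label{lemm:fm}
There are abelian surfaces $B_\pm$ and equivalences or anti-equivalences of
derived categories which identify $M$, $W$, $N$, $j$ and $\tau$ with the
corresponding objects for $B_\pm$. The class $\delta$ for $B_\pm$ corresponds to
$\delta_\pm$. Up to sign, the skyscraper sheaves on $B_\pm$ correspond to a Mukai
vector of nonzero rank with first Chern class $\xi_\pm$.
\end{lemm}

{\em Proof.}
We treat $\delta_+$. Since $v\equiv\pm\delta$ modulo $2k$, one of the vectors
$u=(v\pm\delta_+)/2k$ is integral. It satisfies $u^2=0$, $(u,v)=1$ and
$c_1(u)=\pm\xi_+$. Its rank is nonzero, as $\xi_+^2>0$. The semihomogeneous
bundles of class $\pm u$ have a fine moduli space $B_+$, an abelian surface
derived equivalent to $B$ (Mukai; see \cite{Or}). After a shift and a twist by a
line bundle, the equivalence $\Psi$ sends $v$ to $(1,0,-k)$. It then sends
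$\delta_+$ to $\pm(1,0,k)$. By Lemma~\ref{lemm:lattice}, either $\Psi$ or its
composite with the derived dual sends the chamber of $h$ to a Gieseker chamber
for $B_+$. This identifies the moduli spaces with vectors $v$ and $2v$.

Both $\iota$ and the conjugate by $\Psi$ of the involution of $B_+$ act as $-1$
on $A$. By Orlov's description of autoequivalences \cite{Or}, they differ by an
element of $A$ and a shift. The shift is trivial, since both are involutions.
As $A$ is divisible, we can compose $\Psi$ with an element of $A$ so that it
commutes with the involutions. It then acts on equivariant objects, and the
remaining identifications follow. \hfill $\square$

\

We thus have two further families of invariant curves $\gamma^\pm_{z'}$ in $N$.
They come with tangent vectors $\alpha^\pm_{z'}$, lagrangian subbundles
$\Lambda^\pm$ and local biholomorphisms $g^\pm_{z'}$. Here $z'$ runs through the
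$k$ points of $B_\pm$ determined by $E$.

\begin{lemm}\label{lemm:transversal}
At a general point of $M$ we have $\omega(\alpha_z,\alpha^\pm_{z'})\ne 0$ for all
$z$ and $z'$.
\end{lemm}

{\em Proof.}
First we show that $\Lambda\ne\Lambda^+$. Both are subbundles off a set of
codimension $2$, so it suffices to compare their first Chern classes in
$H^2(M)$. The fiber of $\Lambda$ is $H^0(Z,L^2)$. So on an orbit of $A$ the class
$c_1(\Lambda)$ is $2k$ times the class of the Poincar\'e bundle. In particular it
vanishes on the orbits of $\hat B$. In the same way, $c_1(\Lambda^+)$ vanishes
on the orbits of $\hat B_+\subset A$.

The subgroup $\hat B_+$ stabilizes a semihomogeneous bundle of rank $r\ne 0$
with first Chern class $\pm\xi_+$. Taking determinants, we see that it is the
image of a map $x\mapsto(rx,\pm\phi_{\xi_+}(x))$, where $\phi_{\xi_+}:B\ra\hat B$
is the polarization. The Poincar\'e class pulls back under this map to
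$\pm2r\xi_+\ne 0$. Hence $c_1(\Lambda)\ne c_1(\Lambda^+)$.

Distinct lagrangian subspaces are not orthogonal. So the assertion holds for
some $(z,z')$. It now suffices to show that the cover of $M$ parametrizing the
pairs $(z,z')$ is irreducible. For $k=1$ this is clear. For $k\ge 3$ the covers
parametrizing $z$ and $z'$ have monodromy $\mathfrak S_k$. Each is simply branched along its
Hilbert--Chow divisor and \'etale elsewhere. These divisors are distinct, since
their classes on $K$ are $2\delta$ and $2\delta_+$. So the joint monodromy group
contains a transposition of each factor, together with its conjugates. It is
therefore $\mathfrak S_k\times\mathfrak S_k$. The same proof applies to $B_-$.
\hfill $\square$

\

Start at a general point of $M$. Follow a curve $\gamma^+$ to its other fixed
point, and continue in the same way along curves $\gamma$, $\gamma^-$ and
$\gamma$. This gives a $\tau$-equivariant map
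$$
f:C=C_1\cup C_2\cup C_3\cup C_4\ra N
$$
from a chain of four rational curves. We call it a {\em chain}. Its nodes map to
general points of $\Fix(\tau)$, so Lemma~\ref{lemm:transversal} applies at each
of them. In particular $f$ is unramified and has a normal bundle $N_f$.

\begin{lemm}\label{lemm:chain}
The class of the image of $C$ in $W$ is dual to a positive multiple of $h$.
There is an exact sequence
$$
0\ra\O_C^{4k}\ra N_f\ra K_C\ra 0,
$$
where $K_C$ is the dualizing sheaf. Thus $h^0(N_f)=4k$ and $h^1(N_f)=1$.
\end{lemm}

{\em Proof.}
In K-theory, the family of sheaves over $\gamma_z$ differs from a constant family
by twice the class of a point of $B\times\gamma_z$. So the determinant line
bundle of an algebraic class $w\in V$ has degree $\pm2(w,(0,0,1))$ on $\gamma_z$.
This number is $(w,\delta)/k$, the sign being fixed by the ample class $h$.
Similarly the degree on $\gamma^\pm$ is $(w,\delta_\pm)/k$. The first assertion
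follows from Lemma~\ref{lemm:lattice}.

On each $C_i$, contraction of $\omega$ with the tangent direction maps the normal
bundle of $C_i$ onto $K_{C_i}$. The kernel is trivial by Lemma~\ref{lemm:trivial}.
Let $\alpha,\alpha'$ be the tangent vectors to the branches at a node. A section
of $N_f$ is allowed a simple pole on each branch, in the direction of the other
branch, with the same coefficient on both. Since $\omega(\alpha,\alpha')\ne 0$, the
contractions define a surjection $N_f\ra K_C$. Its kernel is a vector bundle
whose restriction to $C_i$ is $T_{C_i}^\perp/T_{C_i}$. It is trivial because $C$
is a chain of rational curves. \hfill $\square$

\subsection{Deformations}

By \cite{BL}, $W$ has a universal locally trivial deformation $\{W_t\}$ over a
smooth germ $\Def$. The period map $t\mapsto\omega_t\in V_\C$ identifies $\Def$ with
an open subset of the 5-dimensional quadric $\omega^2=0$ in $\P(V_\C)$. Let
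$\Def_h$ be the smooth hypersurface $(h,\omega_t)=0$. For $t\in\Def_h$ the
variety $W_t$ is projective.

\begin{lemm}\label{lemm:family}
There are a locally trivial family $\{\bar N_t\}$ over $\Def$ with a fiberwise
involution $\tau$, a smooth family $\{Y_t\}$, and finite maps
$$
Y_t\ra\Fix(\tau)\subset\bar N_t\ra W_t .
$$
Here $N$ is open in $\bar N_0$, and for $t=0$ the maps extend those defined above.
Moreover $Y_t=X_t\times A_t$, where $X_t$ is a deformation of $K$ and $A_t$ is a
complex torus. If $k\ge 3$, then $t\mapsto X_t$ identifies $\Def_h$ with the
deformation space of the polarized manifold $(K,h)$.
\end{lemm}

{\em Proof.}
The involution $\iota$ acts trivially on $V$, hence on $\Def$. So it acts on each
$W_t$. Local triviality means that vector fields on the base lift locally. By
averaging these lifts we see that the fixed locus of a fiberwise involution in a
locally trivial family is locally trivial. The same holds for normalizations
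and irreducible components. It also holds for a normal finite cover which is
\'etale off a locally trivial closed subfamily. Indeed, the complement of that
subfamily is a topologically trivial family, so the cover extends over it, and
the normalization in this cover is locally a product.

The closure $\Phi$ of the image of $N$ is a component of the fixed locus of
$\iota$ in $W$. Let $\bar N_0$ be the normalization of $\Phi$ in the function
field of $N$. It contains $N$ as an open subset, by Zariski's main theorem. Over
the stable sheaves it is the \'etale double cover given by the two
linearizations. The normalization of a component of $\Fix(\tau)\subset\bar N_0$ is
$M/\iota$, and $Y\ra M/\iota$ is \'etale over the smooth locus. So all these spaces
and maps deform with $W$. Deformations of $K\times A$ are products, since
$H^0(T_K)=H^1(\O_K)=0$.

Let $k\ge 3$. The pullback $H^2(W_t,\Q)\ra H^2(X_t,\Q)$ is a morphism of Hodge
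structures between spaces of dimension $7$. It sends $h$ to twice the
corresponding class of $H^2(K,\Z)=v^\perp$, which is therefore ample. For very
general $t\in\Def$ the source is irreducible, so the map is an isomorphism
(compare \cite{FF}). The last assertion follows from the local Torelli
theorems. \hfill $\square$

\

We again write $j$ for the map $Y_t\ra W_t$, and put $j^*\omega_t=\omega_X+\omega_A$.
For $k\ge 3$ the form $\omega_X$ is nonzero, hence symplectic. To study $\omega_A$
we use a Clifford algebra, as in \cite{SV}. Put $H=H_1(A,\Q)$ and
$T=h^\perp\subset V_\Q$. A class $w\in V_\C$ restricts to an alternating form
$b_w$ on $H_\C$. The form $b_h$ is a polarization. Define $e_w\in\End(H_\C)$ by
$b_w(x,y)=b_h(e_wx,y)$.

\begin{lemm}\label{lemm:clifford}
For $w\in T_\C$ we have $e_w^2=-w^2/h^2$. This identifies $\End(H)$ with the Clifford
algebra of the form $-w^2/h^2$ on $T$. For $t\in\Def_h$ the form
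$\omega_A=b_{\omega_t}$ is symplectic, and its kernel in $H_\C$ is the
antiholomorphic tangent space of $A_t$.
\end{lemm}

{\em Proof.}
For $t\in\Def$ the form $b_{\omega_t}$ has type $(2,0)$, so its rank is at most $4$.
The periods are Zariski dense in the quadric. Hence $b_w$ has rank at most $4$
whenever $w^2=0$. Now let $w\in T_\C$ and $\lambda^2=-w^2/h^2\ne 0$. The classes
$w\pm\lambda h$ are isotropic, so $e_w$ has eigenspaces of dimension at least $4$
for both $\lambda$ and $-\lambda$. Thus $e_w^2=\lambda^2$. The Clifford algebra is
simple of dimension $64$, so it equals $\End(H)$. A nonzero isotropic vector acts
on a Clifford module with half the maximal rank. So $b_{\omega_t}$ has rank
exactly $4$. \hfill $\square$

\begin{prop}\label{prop:deform}
Let $f$ be a chain, and let $y_0,y_1\in Y$ lie over its two end points. For
$t\in\Def_h$ there are biholomorphisms $\varphi_t$, from a neighborhood of $y_0$ in
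$Y_t$ to a neighborhood of $y_1$, depending holomorphically on $t$, such that
\begin{enumerate}
\item $\varphi_0$ lifts the composite $g\circ g^-\circ g\circ g^+$ defined by the chain;
\item $j(y)$ and $j(\varphi_t(y))$ lie on a connected curve in $W_t$ with rational
components;
\item $\varphi_t$ preserves $\omega_X+\omega_A$, and its graph is an open piece of an
algebraic subvariety of $Y_t\times Y_t$.
\end{enumerate}
\end{prop}

{\em Proof.}
The family $\{\bar N_t\}$ is smooth near $f(C)$. Since $h^1(N_f)=1$, the deformations
of $C$ and $f$ in this family are parametrized by the zero set of one function on
a neighborhood of the origin in $H^0(N_f)\times\Def$. If $f$ deforms to $\bar N_t$,
then $\omega_t$ vanishes on the class of the curve. By Lemma~\ref{lemm:chain} this
means $t\in\Def_h$. So the zero set is contained in the smooth hypersurface
$H^0(N_f)\times\Def_h$, and therefore coincides with it.

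The involution $\tau$ acts on this space. Its fixed locus is smooth over $\Def_h$,
with relative tangent space $H^0(N_f)^\tau$, and parametrizes equivariant maps.
The two end points of $C$ are isolated fixed points in its smooth locus, so they
deform. Their images give two maps to the fixed loci $\Fix(\tau)\subset\bar N_t$,
which we identify locally with $Y_t$. By Lemma~\ref{lemm:chain}, evaluation at either
end point identifies $H^0(N_f)$ with $T_C^\perp/T_C$. Since $T_C$ is anti-invariant
there, the invariant part is the tangent space of $\Fix(\tau)$. So both maps are
local isomorphisms over $\Def_h$.

Let $\varphi_t$ be the inverse of the first map followed by the second. Assertion 2
is clear. For $t=0$ the nearby chains already form a family of dimension $2k+2$,
which gives 1. By 2, Mumford's theorem and Baire's theorem, the graph of $\varphi_t$
lies in an irreducible isotropic subvariety of $Y_t\times Y_t^-$. The form is
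nondegenerate, so this subvariety has dimension at most $\dim Y_t$. This gives 3.
\hfill $\square$

\subsection{Abelian fourfolds}

\begin{prop}\label{prop:abelian}
For very general $t\in\Def_h$ there is a projective K3 surface $S$ of Picard
number $16$ such that $A_t\sim S\times S$.
\end{prop}

{\em Proof.}
Assume first that $k=1$. Then $W_t$ is a projective singular OG6 variety.
By \cite{MRS} and \cite[Section 4]{FF}, it has a generically finite double cover
which is birational to a six-dimensional moduli space of stable sheaves on a K3
surface $S$. The transcendental lattice of $S$ has the same rank as that of $W_t$,
namely $6$. By Proposition~\ref{prop:k3}, $W_t\sim S^3$.

Here $Y_t=A_t$. By Proposition~\ref{prop:deform}, there is a rational curve in
$W_t$ through the general point of $j(A_t)$. So we have a generically finite cover
$A'\ra A_t$ and a rational map $A'\times\P^1\dashrightarrow W_t$. This map is
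nonconstant on the general line, and equals $j$ on $A'\times\{0\}$. The pullback of
$\omega_t$ is $\omega_A$, whose kernel is tangent to the lines. Hence the map is
generically finite onto a divisor $D$, and $A_t$ is a base of $D$.

The Picard group of the symplectic resolution of $W_t$ is spanned over $\Q$ by $h$
and the exceptional divisor \cite[Section 3]{FF}. So a multiple of $D$ is an ample
Cartier divisor. By Lemma~\ref{lemm:divisor}, $A_t$ is a reduction of $S^3$.
Corollary~\ref{coro:cut} gives $A_t\sim S^2$.

Now let $k\ge 3$. We mark by a prime the objects for $k=1$. The lattice $V$ is the
sum of three hyperbolic planes and $\langle-2k\rangle$. So there is a rational
similitude $V_\Q\ra V'_\Q$ with positive multiplier. We may scale it so that $h$ goes
to a primitive class $h'$. Carry out the construction for the type of $h'$.

The similitude identifies the Clifford algebras of Lemma~\ref{lemm:clifford}, and
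hence their simple modules $H$ and $H'$. The form $b_h$ is determined up to a
scalar by the condition that all $e_w$, $w\in T$, are self-adjoint. So the
forms $b_w$ and $b'_{w'}$ correspond, up to a common scalar.

The group $\SO(T)(\Q)$ is dense in $\SO(T)(\R)$, which acts transitively on the
periods. We can therefore adjust the similitude so that $\omega_t$ goes to the period of
a point $t'\in\Def'_{h'}$, again with transcendental lattice of rank $6$.
By Lemma~\ref{lemm:clifford}, the isomorphism $H\simeq H'$ then respects the complex
structures. It defines an isogeny of abelian varieties between $A_t$ and $A'_{t'}$,
under which the symplectic forms are proportional. The first case applies.
\hfill $\square$

\

A K3 surface of Picard number at least $16$ has an elliptic fibration with a
section. Fiberwise inversion changes the sign of the 2-form, so $S^-\sim S$.

\subsection{Translations}

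In this subsection $k=n+1\ge 3$.

\begin{prop}\label{prop:square}
For very general $t\in\Def_h$ we have $X_t\times X_t^-\sim S^{2n}$, with $S$ as in
Proposition~\ref{prop:abelian}.
\end{prop}

{\em Proof.}
Fix a general point $y_0\in Y$ and the first three curves of a chain starting
there. The last curve $\gamma_z$ can be chosen in $k$ ways. By
Proposition~\ref{prop:deform} we obtain maps $\varphi_1,\ldots,\varphi_k$ near $y_0$,
depending on $t$. For $t=0$ they have the form $g_z\circ\rho$, with the same $\rho$.

Let $\mu_c$ be the translation of $Y_t=X_t\times A_t$ by $c\in A_t$. For $y$ near $y_0$
and $c_1,\ldots,c_k$ near $0$ define
$$
y^0=y,\qquad y^i=\varphi_i^{-1}\mu_{c_i}\varphi_i(y^{i-1}).
$$
We claim that $(y,c_1,\ldots,c_k)\mapsto(y^0,y^k)$ is a submersion to $Y_t\times Y_t$.
This is an open condition, so we may take $t=0$. We must show that the subspaces
$dg_z^{-1}(TA)$ span
$$
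TM=\Big(\bigoplus_{z\in Z}TB\Big)\oplus T\hat B .
$$
The subspace $dg_z^{-1}(TA)$ consists of $T\hat B$ and the vectors
$(x,\ldots,-x,\ldots,x)$, with the minus sign in the position $z$. The $k\times k$ matrix
with $-1$ on the diagonal and $1$ elsewhere has eigenvalues $k-2$ and $-2$. It is
invertible, which proves the claim.

Write $y^0=(x,a)$ and $y^k=(x',a')$, and let $a_i\in A_t$ be the second coordinate of
$\varphi_i(y^{i-1})$. The maps $\varphi_i$ are symplectic. So on the parameter space
$\Theta^0$ of the $(y,c_1,\ldots,c_k)$ we have
$$
\omega_X(x')-\omega_X(x)=\omega_A(a)-\omega_A(a')
+\sum_{i=1}^k\big(\omega_A(a_i+c_i)-\omega_A(a_i)\big),
$$
where $\omega_X(x)$ denotes the pullback by the map $x$, and so on. Consider
$$
p=(x',x):\Theta^0\ra X_t\times X_t^-,\qquad
q=(a,a',(a_i+c_i,a_i)_i):\Theta^0\ra(A_t\times A_t^-)^{k+1}.
$$
The map $p$ is a submersion. The dimension of $\Theta^0$ is $2n+4+4k$, which is half the
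sum of the dimensions of the targets. A tangent vector killed by $dq$ lies in the
kernel of the 2-form, so it is killed by $dp$. It is then killed by $dx$, $da$ and all
$dc_i$, and is zero. So $q$ is an immersion.

All the maps involved are algebraic, by Proposition~\ref{prop:deform}. Thus the image of
$(p,q)$ is open in its Zariski closure, and a resolution of this closure exhibits
$X_t\times X_t^-$ as a reduction of $(A_t\times A_t^-)^{k+1}$. This abelian variety is
K-isogenous to $S^{4k+4}$, by Proposition~\ref{prop:abelian}. We conclude by
Lemma~\ref{lemm:translate} and Corollary~\ref{coro:cut}. \hfill $\square$

\subsection{Specialization}

\begin{prop}\label{prop:all}
Let $X$ be a projective manifold of Kummer type of dimension $2n\ge 4$. There are a
projective K3 surface $S$ of Picard number at least $16$ and an abelian fourfold $A$
such that $A\sim S^2$ and $X\times X^-\sim S^{2n}$.
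\end{prop}

{\em Proof.}
Choose a primitive ample class on $X$. Transport it to a generalized Kummer variety, and
carry out the construction for its type. By Eichler's criterion \cite{GHS}, two
primitive classes of the same type differ by a product of Eichler transvections. These
are monodromy operators \cite{M-Kum}. By \cite[Proposition 7.4]{M-survey}, the polarized
manifold $X$ is a deformation of $(K,h)$. So it belongs to the connected moduli space
$\mathcal M$ of marked polarized manifolds which contains $\Def_h$ as an open set.

Each point of $\mathcal M$ has a period $\omega\in T_\C$. Let $X_\omega$ be the
corresponding manifold. By Lemma~\ref{lemm:clifford}, the kernel of $b_\omega$ defines a
complex structure on $H_\R$. This extends the family $\{A_t\}$ to a family $\{A_\omega\}$ of
abelian fourfolds over $\mathcal M$, polarized by $b_h$.

For very general $t\in\Def_h$, the K-isogeny $A_t\sim S^2$ induces an isomorphism of
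Hodge structures from $T$ to the rational transcendental lattice of $S$. It sends
$\omega_t$ to $\omega_S$, and it is a similitude because $t$ is very general. After
marking $S$ we obtain an embedding $\varepsilon$ of $T$ in the rational K3 lattice. There
are countably many such embeddings, so one of them occurs for a nonmeager set of $t$. Fix it, and
let $S_\omega$ be the K3 surface with period $\varepsilon(\omega)$. It is projective, since
$\varepsilon(T)^\perp$ has signature $(1,15)$. Locally on $\mathcal M$ these surfaces form a
smooth family.

We claim that in a small ball of $\mathcal M$ the condition
$X_\omega\times X_\omega^-\sim S_\omega^{2n}$ defines a countable union of closed analytic
subsets. Let $\zeta$ be the difference of the two forms on
$X_\omega^2\times S_\omega^{2n}$. The condition holds exactly when there is an effective
cycle $\Gamma$ of dimension $4n$, of positive degree over $X_\omega^2$, with
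$[\Gamma]\cup\zeta=0$. Indeed, this equation gives
$\int_\Gamma\zeta\bar\zeta\kappa^{4n-2}=0$ for a K\"ahler form $\kappa$, so $\zeta$
vanishes on every component of $\Gamma$. The relative cycle space has countably many
components, each proper over the ball \cite{Fuj}. On each of them $[\Gamma]$ is constant,
and the equation is holomorphic in $\omega$. This proves the claim.

By Baire's theorem, if the condition holds on a nonmeager subset of a ball, it holds on the
whole ball. By Proposition~\ref{prop:square} and connectedness it holds on $\mathcal M$. The
same argument applies to the condition $A_\omega\sim S_\omega^2$. \hfill $\square$

\subsection{Lagrangian coverings}

\begin{thm}\label{thm:main}
Let $X$ be a projective hyperk\"ahler manifold of generalized Kummer type, of dimension
$2n\ge 4$. There are a projective K3 surface $S$ and an abelian fourfold
$A\sim S\times S$ such that
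\begin{enumerate}
\item $X\times X^-\sim S^{2n}\sim A^n$;
\item $X\sim X_1\times S$ for some pair $X_1$ of dimension $2n-2$;
\item if $X$ is lagrangian covered, then $X\sim S^n$;
\item if $n=2$, then $X\sim S\times S\sim A$.
\end{enumerate}
\end{thm}

{\em Proof.}
The first assertion is Proposition~\ref{prop:all}. Let $\Gamma$ be a common cover of
$X\times X^-$ and $S^{2n}$. Suppose that $X$ is lagrangian covered, and let $L$ be a
general member of a covering family. Then $X\times L$ meets the open set over which $\Gamma$
is \'etale over both varieties. A component of its preimage exhibits $X$ as a reduction of
$S^{2n}$. Corollary~\ref{coro:cut} gives 3.

Mongardi and Pacienza \cite{MP} proved that on every polarized manifold of Kummer type some
multiple of the polarization is represented by a divisor with uniruled components. Apply
Lemma~\ref{lemm:divisor} to such a divisor in the factor $X^-$. We find a smooth pair $\Sigma$
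of dimension $2n-2$ such that $X\times\Sigma^-$ is a reduction of $S^{2n}$. Let $\Theta$ be
the corresponding variety.

If $n=2$, then $\Sigma$ is a surface. The preimage in $\Theta$ of a general very ample curve
in $\Sigma$ exhibits $X$ as a reduction of $S^4$. Corollary~\ref{coro:cut} gives 4.

For any $n$, the same variety $\Theta$ exhibits $X$ as a reduction of $\Sigma\times S^{2n}$.
Apply Lemma~\ref{lemm:cut} as many times as possible. We arrive at a reduction
$$
p:\Theta'\ra X,\qquad q:\Theta'\ra\Sigma\times S^m ,
$$
in which the general fiber of $p$ has finite image in $S^m$. Here $m\ge 1$, since
$\dim\Sigma<\dim X$. The orthogonal complement of $T\Theta'$ is $\ker dp$, which lies in
$T\Sigma$. So $T\Theta'$ contains the tangent space of $S^m$, and
$q(\Theta')=\Sigma_0\times S^m$ for a subvariety $\Sigma_0\subset\Sigma$.

The kernel of the 2-form on $\Sigma_0$ has dimension $m-1$. Let $\Sigma_1\subset\Sigma_0$ be a
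component of a general linear section of codimension $m-1$. It is generically transversal to
this kernel. A component of the preimage of $\Sigma_1\times S^m$ in $\Theta'$ is then
generically finite over both $X$ and $\Sigma_1\times S^m$. This gives 2, with
$X_1=\Sigma_1\times S^{m-1}$. \hfill $\square$

\begin{coro}\label{coro:main}
Every projective hyperk\"ahler fourfold of Kummer type is lagrangian covered and surface
decomposable. It also has a triangle variety in the sense of {\rm\cite{V-T}}. Every
projective manifold of Kummer type, of any dimension, is swept out by algebraically
coisotropic divisors.
\end{coro}

{\em Proof.}
Let $C,C'$ be general very ample curves in $S$. For $n=2$ the K-isogeny $X\sim S\times S$
carries the surfaces $C\times C'$ to lagrangian surfaces covering $X$. Since $S$ is elliptic
with a section, the graph of its fiberwise group law gives a triangle variety for $S$, and
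hence for $S\times S$ and for $X$, as in \cite{V-T}. For any $n$ the K-isogeny
$X\sim X_1\times S$ carries $X_1\times C$ to divisors sweeping out $X$. Their leaves are the
images of the curves $\{x\}\times C$. \hfill $\square$

\begin{rem}
For $n=3$, Floccari \cite{F} showed that a finite quotient of $X$ is birational to a moduli
space of sheaves on a K3 surface, so Proposition~\ref{prop:k3} applies. With
Corollary~\ref{coro:main}, this settles Problem~\ref{prob} for varieties of Kummer type of
dimension at most six. In higher dimensions, assertion 3 of Theorem~\ref{thm:main} shows that
O'Grady's conjecture for $X$ is equivalent to the surface decomposability of $X$. We do not
know whether they hold.
\end{rem}

\end{document}
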